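\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{CSL bounds from the noise-induced gamma emission of nuclei in neutrino detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Continuous Spontaneous Localization (CSL) model predicts that nuclei emit photons at a rate which is nearly constant per logarithmic energy interval. We use this to test the model at tens of MeV, where kiloton neutrino detectors have almost no background. The existing semiclassical formula treats the nucleus as rigid, which is not justified at these energies. We derive a quantum formula, valid for arbitrary binding forces, which bounds the rate from below in terms of the nuclear charge, mass and radius. The Sudbury Neutrino Observatory recorded no event between 20 and 40 MeV in 2.47 kt\,yr. With a conservatively estimated photon acceptance, this gives $\lambda/r_C^2<4.8\times10^{-7}\,\mathrm{s^{-1}m^{-2}}$ at 95\% confidence for the white-noise, mass-proportional model, or $\lambda<4.8\times10^{-21}\,\mathrm{s^{-1}}$ at $r_C=10^{-7}$ m. The limit is about 7700 times stronger than that of XENONnT, the best so far, and $10^8$ times stronger than the 2021 germanium limit. Published Super-Kamiokande and Borexino data independently improve on XENONnT. For the Di\'osi--Penrose model we find $R_0>8.8$ nm.
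\end{abstract}

\maketitle

\section{Introduction}

Quantum superpositions are routinely observed for small systems, while measurements on large ones have definite outcomes. Collapse models account for both facts with a single dynamical law, in which nonlinear stochastic terms are added to the Schr\"odinger equation \cite{grw,csl,rmp}. The most studied examples are the Continuous Spontaneous Localization (CSL) model, with a rate $\lambda$ and a correlation length $r_C$, and the Di\'osi--Penrose (DP) model \cite{diosi,penrose}, with a cutoff length $R_0$.

The noise responsible for the collapse also accelerates charges, so matter should radiate. Fu computed this effect for free electrons \cite{fu} and Adler and Ramazano\u{g}lu for hydrogen \cite{ar}. The correct use of perturbation theory was clarified in \cite{abd,db}. Donadi \emph{et al.} \cite{natphys,donadi} showed that the protons of a nucleus emit coherently, and from a germanium measurement at 1--3.8 MeV they obtained $\lambda/r_C^2<52\,\mathrm{s^{-1}m^{-2}}$.

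Later searches moved to lower energies. The \textsc{Majorana Demonstrator} reached about $0.5\,\mathrm{s^{-1}m^{-2}}$ at 19--100 keV \cite{majorana}, and atomic structure was included in the semiclassical theory \cite{pisc,manti}. The strongest limits at present come from XENONnT data at 1--140 keV \cite{xenon} (see also \cite{status}):
\begin{equation}\label{xenon}
\lambda/r_C^2<3.7\times10^{-3}\,\mathrm{s^{-1}m^{-2}},\qquad R_0>4.5\times10^{-10}\,\mathrm{m}\qquad(95\%\ \mathrm{C.L.}).
\end{equation}

Here we go to higher energies. The analysis has two ingredients.
\begin{enumerate}
\item On the theoretical side, we compute the emission from a bound system without assuming that it is rigid. The rate is a sum of non-negative terms, and the dominant one is fixed by the measured charge form factor.
\item On the experimental side, a $1/E$ spectrum contains as many photons between 20 and 40 MeV as between 20 and 40 keV. The first interval lies above natural radioactivity and the solar neutrino spectrum, and it has been monitored with exposures of kiloton-years.
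\end{enumerate}
Data from the Sudbury Neutrino Observatory (SNO) were used earlier by Jones, Pearle and Ring \cite{jpr}, who constrained departures from mass proportionality through deuteron breakup. That process vanishes at leading order in the mass-proportional model. To our knowledge, the photon signal in such detectors has not been used before.

Section II states the emission formula, which is derived in the Appendix. Section III compares it with published data and gives the new limit, Eq.~(\ref{main}). Section IV discusses its scope.

\section{Theoretical Analysis}

All counting statistics depend only on the noise-averaged density matrix. As in \cite{donadi,manti}, we may therefore replace the collapse dynamics by a Schr\"odinger equation with the random potential
\begin{equation}\label{V}
\hat V(t)=\sum_a m_a\,\phi(\hat{\bm x}_a,t),\qquad
\mathbb E[\phi(\bm x,t)\phi(\bm x',t')]=\mathcal D(|\bm x-\bm x'|)\,\delta(t-t'),
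\end{equation}
where $m_a$ and $\hat{\bm x}_a$ are the masses and positions of the particles and $\phi$ is Gaussian with zero mean. The two models correspond to
\begin{equation}
\mathcal D_{\rm CSL}(r)=\frac{\hbar^2\lambda}{m_0^2}\,e^{-r^2/4r_C^2},\qquad
\mathcal D_{\rm DP}(r)=\frac{\hbar G}{r}\,\mathrm{erf}\Big(\frac{r}{2R_0}\Big).
\end{equation}
Here $m_0$ is the nucleon mass, and the DP normalization is that of Eq.~(\ref{xenon}). Each Cartesian component of the acceleration $-\nabla\phi$ is a white noise of strength $S=-\frac13\nabla^2\mathcal D(0)$, so that
\begin{equation}\label{S}
S_{\rm CSL}=\frac{\hbar^2\lambda}{2m_0^2r_C^2},\qquad S_{\rm DP}=\frac{\hbar G}{6\sqrt\pi\,R_0^3}.
\end{equation}

In \cite{donadi} the emission from a nucleus of atomic number $Z$ was found to be $Z^2$ times that from a free proton, and the result was proposed for photon energies up to about 100 MeV. That derivation keeps the protons at fixed relative positions and omits the nuclear force from their acceleration. However, the giant dipole resonance of oxygen lies at 20--25 MeV. Before using this region we must know whether the internal dynamics can suppress the emission.

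Consider a bound system of mass $M$ with a Galilean-invariant Hamiltonian. Let $|0\rangle$ be its internal ground state, and let $|f\rangle$ run over all internal eigenstates, with excitation energies $E_f\ge0$. Let $e\rho_f(\bm k)$ and $ec\,\bm j_f(\bm k)$ be the matrix elements from $|0\rangle$ to $|f\rangle$ of the Fourier-transformed internal charge and current densities. We show in the Appendix that, to leading order in the fine structure constant $\alpha$ and in the inverse correlation length of the noise, photons of energy $E=\hbar c|\bm k|$ are emitted at the rate
\begin{equation}\label{rate}
\frac{d\Gamma}{dE}=\frac{2\alpha S}{\pi c^2}\,\frac{\mathcal A(E)}{E},\qquad
\mathcal A(E)=\int\frac{d\Omega_{\bm k}}{4\pi}\sum_f\left[\Big(\frac{E}{W_f}\Big)^2|\rho_f(\bm k)|^2+\frac12\Big(\frac{E}{W_f}\Big)^4|\bm j^\perp_f(\bm k)|^2\right].
\end{equation}
The symbol $\perp$ denotes the part orthogonal to $\bm k$, and
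\begin{equation}\label{W}
W_f=E+E_f+\frac{E^2}{2Mc^2}
\end{equation}
is the energy supplied by the noise. The term labelled $f$ is the partial rate for leaving the system in the state $|f\rangle$.

Equation~(\ref{rate}) contains no resonant denominators $E-E_f$. At this order a mass-proportional noise acts only on the centre of mass, as Pearle and Squires observed in their study of bound-state excitation \cite{ps}. It therefore cannot drive the dipole resonance.

Suppose that excitation and recoil energies are small compared with $E$ and that the current term is neglected. Completeness then gives $\mathcal A=\sum_{a,b}z_az_b\langle\sin(kr_{ab})/(kr_{ab})\rangle$, where $ez_a$ are the charges and $r_{ab}$ their distances. This is the semiclassical result of \cite{donadi,pisc,manti} for large $r_C$, which becomes $Z^2+Z$ for an atom at wavelengths between the nuclear and atomic sizes.

We do not need that approximation, because a lower bound suffices. For a spin-zero nucleus such as $^{16}$O or $^{12}$C one has $\rho_0=ZF(k)$, where $F$ is the elastic charge form factor. Keeping only $f=0$,
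\begin{equation}\label{elastic}
\mathcal A(E)\ \ge\ \mathcal A_{\rm el}(E)=\frac{Z^2F(E/\hbar c)^2}{(1+E/2Mc^2)^2}.
\end{equation}
The function $F(k)$ is the average of $\sin(kr)/(kr)$ over the charge distribution. Hence $F\ge1-k^2r_{\rm ch}^2/6$ and $F^2\ge1-k^2r_{\rm ch}^2/3$, with $r_{\rm ch}$ the rms charge radius. Using also $(1+x)^{-2}\ge1-2x$, we obtain for CSL
\begin{equation}\label{lower}
\frac{d\Gamma_{\rm el}}{dE}\ \ge\ \beta\,\frac{\lambda}{r_C^2}\,\frac{Z^2}{E}
\left[1-\frac{r_{\rm ch}^2E^2}{3\hbar^2c^2}-\frac{E}{Mc^2}\right],\qquad
\beta=\frac{\alpha}{\pi}\Big(\frac{\hbar}{m_0c}\Big)^2=1.027\times10^{-34}\,\mathrm{m^2}.
\end{equation}
The radii are $r_{\rm ch}=2.70$ fm for $^{16}$O and $2.47$ fm for $^{12}$C \cite{radii}, and the rest energies are $Mc^2=14.9$ and $11.2$ GeV. For oxygen the bracket equals 0.94 at 30 MeV.

An elastic event consists of one photon and a nucleus in its ground state. At $E=43$ MeV the oxygen nucleus recoils with 62 keV and a speed of $0.003c$, so it is non-relativistic and produces no Cherenkov light. The Appendix shows that atomic electrons and chemical binding have a negligible effect on this channel. The same holds for higher orders in $1/r_C$ when $r_C\gtrsim10^{-10}$ m.

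\section{Comparison with Experimental Results}

We use only published event counts and detector properties. No new measurement or simulation is involved.

\subsection{Data and background}

SNO contained one kiloton of heavy water in an acrylic sphere of radius 6 m, surrounded by light water. Its search for the diffuse supernova neutrino background \cite{sno20} selected isolated electron-like Cherenkov rings reconstructed within 5.5 m of the centre. The fiducial exposure was 2.47 kt\,yr. With a molar mass of 20.03 g, the number of oxygen nuclei times the live time is
\begin{equation}
Nt=2.34\times10^{39}\ \mathrm{s}.
\end{equation}
The search window was $20<T_{\rm eff}<40$ MeV, where $T_{\rm eff}$ is the kinetic energy of an electron giving the same amount of light. \emph{No event was observed}, with an expected background of 2.58 events. We do not subtract the background.

\subsection{Calculation of the expected signal}

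In water, a photon of a few tens of MeV produces a forward electron--positron pair or a forward Compton electron, and is seen as an electron-like ring. SNO counts nuclear $\gamma$ rays among the backgrounds that pass its selection. It also used 19.8 MeV photons, along with electron samples, to validate the efficiency of the cuts \cite{sno20}. Four effects determine the acceptance.

\emph{Position.} A photon travels about 60 cm before interacting. For a uniform source in a uniform medium the interaction points are also uniform, so the photons leaving the fiducial volume are compensated by those entering it. This applies here, because heavy and light water have the same number density of oxygen nuclei and of electrons to within 1\%, and the acrylic wall is thin. We deduct the quoted 2.9\% uncertainty on the fiducial volume.

\emph{Energy.} A photon gives slightly less light than an electron of the same energy. Pair creation costs 1.02 MeV, and the second charged particle loses roughly another 0.5 MeV near or below the Cherenkov threshold. We allow for twice this deficit and integrate over $23<E<43$ MeV, which lowers the prediction. The energy resolution, about 10\% \cite{sno06}, matters little: the measure $dE/E$ is unchanged when $E$ is multiplied by a fixed or random factor.

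\emph{Photonuclear absorption.} This process can remove the photon or release a neutron that vetoes the event. Its cross section on oxygen peaks at about 30 mb \cite{ahrens}, against 0.5 b per molecule for pair creation and Compton scattering \cite{xcom}. We deduct the peak fraction, 6\%, over the whole window.

\emph{Selection.} In the first SNO search the combined acceptance for electrons at 21--35 MeV was $(94.0\pm1.5)\%$ \cite{sno06}. For the full data set, the high-level and burst cuts retain about 99\% of the signal in the adjacent 14.3--20 MeV window \cite{sno20}. We take 94\%.

The three efficiency factors multiply to $0.971\times0.94\times0.94=0.86$. Since the quoted selection efficiencies refer to electrons, we adopt the lower value
\begin{equation}
\epsilon=0.70,
\end{equation}
which leaves room for a further 18\% loss of photon events. This number is an estimate, and the limit scales as $1/\epsilon$. Section~\ref{checks} includes a bound that does not depend on it.

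Integrating Eq.~(\ref{lower}) over a window $[E_1,E_2]$, the expected number $s$ of signal events satisfies
\begin{equation}\label{signal}
s\ge a\,\frac{\lambda}{r_C^2},\qquad a=\epsilon\,Nt\,Z^2\beta\,I,\qquad
I=\ln\frac{E_2}{E_1}-\frac{r_{\rm ch}^2(E_2^2-E_1^2)}{6\hbar^2c^2}-\frac{E_2-E_1}{Mc^2}.
\end{equation}
For the SNO window, $I=0.6257-0.0412-0.0013=0.583$ and $NtZ^2\beta=1.54\times10^7\,\mathrm{m^2\,s}$. Therefore
\begin{equation}\label{a}
a=6.29\times10^{6}\ \mathrm{m^2\,s}.
\end{equation}
Emission from deuterons and electrons, and inelastic emission from oxygen, would only add events.

At the XENONnT limit (\ref{xenon}), SNO would have recorded more than $2\times10^4$ events in this window. Even then, the photon rate above 4 MeV in the whole vessel would be only about $3\times10^{-3}\,\mathrm{s^{-1}}$. The signal would not veto itself through the 250 ms isolation cut, so there is no gap between the two excluded regions.

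\subsection{New limit on the CSL parameters}

For any background mean $b\ge0$, the Poisson probability of observing no event is $e^{-(s+b)}\le e^{-s}$. Values $s>\ln20=3.00$ are thus excluded at 95\% confidence. A Bayesian analysis with a uniform prior on $s\ge0$ has the posterior $e^{-s}$ and gives the same number. From Eqs.~(\ref{signal}) and (\ref{a}),
\begin{equation}\label{main}
\boxed{\ \frac{\lambda}{r_C^2}<4.8\times10^{-7}\ \mathrm{s^{-1}m^{-2}}\qquad(95\%\ \mathrm{C.L.}).\ }
\end{equation}
The 90\% limit is $3.7\times10^{-7}\,\mathrm{s^{-1}m^{-2}}$. At $r_C=10^{-7}$ m, Eq.~(\ref{main}) reads
\begin{equation}
\lambda<4.8\times10^{-21}\ \mathrm{s^{-1}},
\end{equation}
to be compared with $3.7\times10^{-17}\,\mathrm{s^{-1}}$ in \cite{xenon} and $5.2\times10^{-13}\,\mathrm{s^{-1}}$ in \cite{donadi}. At large $r_C$ the leading constraint comes from LISA Pathfinder \cite{lpf}, whose limit on $\lambda$ scales as $r_C^{-2}$ well below the size of the test masses. The value of $r_C$ up to which radiation gives the stronger limit therefore grows by a factor $7700^{1/4}\simeq9$.

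In terms of the acceleration noise, Eq.~(\ref{main}) is $S<9.5\times10^{-22}\,\mathrm{m^2s^{-3}}$. By Eq.~(\ref{S}), the DP cutoff must satisfy
\begin{equation}\label{dp}
R_0>8.8\times10^{-9}\ \mathrm{m}\qquad(95\%\ \mathrm{C.L.}),
\end{equation}
which is almost 20 times the value in Eq.~(\ref{xenon}).

The new limit also bears on whether CSL can localize visible objects. A common requirement is that a graphene disk of radius $R=10\,\mu$m be localized within 10 ms \cite{toros}. For a rigid body of mass density $\mu$, a superposition of two positions separated by $\bm d$ decays at the rate
\begin{equation}
\Gamma_{\rm loc}=\frac{\lambda}{m_0^2}\int d\bm x\,d\bm x'\,\mu(\bm x)\mu(\bm x')\left[e^{-(\bm x-\bm x')^2/4r_C^2}-e^{-(\bm x-\bm x'-\bm d)^2/4r_C^2}\right].
\end{equation}
For $r_C$ well above the lattice spacing, graphene is a uniform sheet with $\sigma=4.6\times10^{20}$ nucleons per m$^2$. Dropping the negative term and extending one integral to the whole plane gives, for every $\bm d$,
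\begin{equation}
\Gamma_{\rm loc}\le\lambda\,(\pi R^2\sigma)(4\pi r_C^2\sigma)=8.4\times10^{32}\,\mathrm{m^{-2}}\,\lambda r_C^2
\lesssim0.04\ \mathrm{s^{-1}}\Big(\frac{r_C}{10^{-7}\,\mathrm m}\Big)^4,
\end{equation}
where the last step uses Eq.~(\ref{main}). The requirement $\Gamma_{\rm loc}\ge100\,\mathrm{s^{-1}}$ then forces
\begin{equation}
r_C>7\times10^{-7}\ \mathrm m.
\end{equation}
At the standard value $r_C=10^{-7}$ m, the XENONnT limit still allowed the disk to be localized in about 3 ms. It now takes at least 25 s. Under this criterion, which is a convention, the standard value of $r_C$ is excluded for every $\lambda$.

\subsection{Cross-checks}\label{checks}

Table~\ref{tab} applies Eq.~(\ref{signal}) to three further samples, again with no background subtraction.

\emph{A wider SNO window.} The empty window is a mild downward fluctuation, with probability $e^{-2.58}=7.6\%$. Reference~\cite{sno20} also reports six events at 35--70 MeV and one at 70--100 MeV, so there are seven in total between 20 and 100 MeV. The corresponding Poisson upper limit is 13.2 events. Using it weakens Eq.~(\ref{main}) by about a factor of two.

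\emph{Super-Kamiokande.} Reference~\cite{sk} used 22.5 kt of water for 1496 days, with positron efficiencies of 47\% at 18--34 MeV and 79\% at 34--82 MeV. The entire selected sample is well fitted by two components of $174\pm16$ and $88\pm12$ events. We allow 320 signal events, which exceeds their sum by twice the linearly added errors. We shift the windows by 3 MeV and multiply the efficiencies by a further 0.70. The result is within a factor of two of Eq.~(\ref{main}).

\emph{Borexino.} Reference~\cite{borexino} searched for single photons emitted by $^{12}$C nuclei, as a test of the Pauli principle. No event above 12.5 MeV was found in 1.282 yr with $2.37\times10^{31}$ nuclei. The collaboration simulated uniformly distributed photons, obtained an efficiency of 0.50 at 16.4 MeV, and used it as a conservative value for 16.4--19.4 MeV. If we keep only this interval, every experimental input is taken directly from \cite{borexino}. The resulting limit is still more than 300 times stronger than Eq.~(\ref{xenon}).

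\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c|c|c|c}
Sample & $Nt$ (s) & $E$ (MeV) & $\epsilon$ & $I$ & $a$ (m$^2$s) & $s_{\max}$ & $\lambda/r_C^2$ (s$^{-1}$m$^{-2}$)\\
\hline
SNO & $2.34\times10^{39}$ & 23--43 & 0.70 & 0.583 & $6.29\times10^6$ & 3.0 & $<4.8\times10^{-7}$\\
SNO, wide & $2.34\times10^{39}$ & 23--103 & 0.70 & 1.179 & $1.27\times10^7$ & 13.2 & $<1.1\times10^{-6}$\\
Super-K & $9.72\times10^{40}$ & 21--37 & 0.329 & 0.536 & $3.41\times10^8$ & 320 & $<9.4\times10^{-7}$\\
 & & 37--85 & 0.553 & 0.646 & & & \\
Borexino & $9.59\times10^{38}$ & 16.4--19.4 & 0.50 & 0.165 & $2.92\times10^5$ & 3.0 & $<1.1\times10^{-5}$
\end{tabular}
\caption{Inputs to Eq.~(\ref{signal}) and the resulting 95\% limits. The emitter is $^{12}$C for Borexino and $^{16}$O otherwise. For Super-Kamiokande, $a$ is the sum over the two windows.}
\label{tab}
\end{table}

\section{Conclusions and perspectives}

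We derived the noise-induced emission rate of a bound system for arbitrary internal dynamics, and showed that nuclear structure cannot suppress the coherent emission at tens of MeV beyond the known form factor. The absence of such photons in SNO improves the best limit on $\lambda/r_C^2$ by almost four orders of magnitude, and the best limit on $R_0$ by a factor close to 20.

The result concerns the white-noise models, as do those of \cite{donadi,majorana,xenon}, but it probes the noise at higher frequencies. For a colored noise, each term of Eq.~(\ref{rate}) is multiplied by the noise spectrum at the frequency $W_f/\hbar$. With a Lorentzian spectrum of cutoff energy $E_c$, the right-hand side of Eq.~(\ref{main}) grows by a factor of at most about $1+(43\,\mathrm{MeV}/E_c)^2$. It remains below the XENONnT value for $E_c>0.5$ MeV. For much smaller cutoffs, X-ray and mechanical experiments remain the relevant tests. Dissipative models are not covered by our calculation.

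A simulation of the photon response by the SNO collaboration would replace our estimate of $\epsilon$. A spectral fit to the Super-Kamiokande data, where we have counted the whole atmospheric neutrino background as signal, should improve the limit further.

\section*{Appendix: Derivation of the emission rate}

We set $\hbar=c=\varepsilon_0=1$, so that $e^2=4\pi\alpha$ and $E=\omega=|\bm k|$.

\subsection*{1. The two interactions}

Write $\bm x_a=\bm R+\bm\xi_a$, where $\bm R$ is the centre of mass and $\sum_am_a\bm\xi_a=0$. Galilean invariance gives $H=\bm P^2/2M+h$, with $h$ acting on the internal variables only. The eigenstates $|\bm p,n\rangle$ have energies $\bm p^2/2M+E_n$, with $E_0=0$. We normalize all plane waves in a volume $\mathcal V$.

At first order in $e$, a photon of momentum $\bm k$ and real polarization $\bm\varepsilon\perp\bm k$ is created by the operator $-e(2\omega\mathcal V)^{-1/2}\,\bm\varepsilon\cdot\bm J(\bm k)$, where $e\bm J(\bm k)$ is the Fourier transform of the current. Under a Galilean boost the current acquires the term velocity times charge density. Since $\bm\varepsilon\cdot\bm k=0$, this gives
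\begin{equation}\label{vertex}
J_{fn}(\bm p):=\langle\bm p-\bm k,f|\,\bm\varepsilon\cdot\bm J(\bm k)\,|\bm p,n\rangle
=\bm\varepsilon\cdot\bm j_{fn}(\bm k)+\frac{\bm\varepsilon\cdot\bm p}{M}\,\rho_{fn}(\bm k),
\end{equation}
where $\rho$ and $\bm j$ are internal operators. For point charges, Eq.~(\ref{vertex}) follows by writing each velocity as $\bm P/M$ plus an internal velocity, and $\rho(\bm k)=\sum_az_ae^{-i\bm k\cdot\bm\xi_a}$. Spin and exchange currents are contained in $\bm j$. In the notation of the main text, $\rho_f=\rho_{f0}$ and $\bm j_f=\bm j_{f0}$.

The Fourier component of the noise with wave vector $\bm q$ couples to
\begin{equation}\label{Vq}
V_{\bm q}=\sum_am_ae^{i\bm q\cdot\bm x_a}=Me^{i\bm q\cdot\bm R}\,g(\bm q),\qquad
g(\bm q)=1-\sum_a\frac{m_a}{2M}(\bm q\cdot\bm\xi_a)^2+O(q^3).
\end{equation}
The term of $g$ linear in $\bm q$ vanishes because $\sum_am_a\bm\xi_a=0$. This is where mass proportionality is used.

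\subsection*{2. The transition amplitude}

Let the noise act for a long finite time $t$, and switch the electromagnetic coupling on and off adiabatically in the remote past and future. The bound field of the charges is then not counted as radiation, and the spurious term analysed in \cite{abd,db} does not arise.

Consider the transition from $|\bm p,0\rangle$, with energy $\mathcal E_{\rm in}$, to $|\bm p+\bm q-\bm k,f\rangle$ plus one photon, with total energy $\mathcal E_{\rm out}$. The photon can be emitted after or before the interaction with the noise. Integrating over the emission time in the second-order Dyson term gives, up to a phase, the amplitude
\begin{equation}
\frac{eM}{\sqrt{2\omega\mathcal V}}\ \frac{\tilde\phi(\bm q,\mathcal E_{\rm out}-\mathcal E_{\rm in})}{\mathcal V}\ \mathcal T_f ,
\end{equation}
where $\tilde\phi(\bm q,\nu)=\int_0^tdt'\int d\bm x\,e^{i\nu t'-i\bm q\cdot\bm x}\phi(\bm x,t')$ and
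\begin{equation}\label{T}
\mathcal T_f=\sum_n\left[
\frac{J_{fn}(\bm p+\bm q)\,g_{n0}(\bm q)}{\mathcal E_{\rm out}-\frac{(\bm p+\bm q)^2}{2M}-E_n+i0}
+\frac{g_{fn}(\bm q)\,J_{n0}(\bm p)}{\mathcal E_{\rm in}-\frac{(\bm p-\bm k)^2}{2M}-E_n-\omega+i0}\right].
\end{equation}
By Eq.~(\ref{V}), $\mathbb E|\tilde\phi(\bm q,\nu)|^2=\mathcal V\,t\,\tilde{\mathcal D}(q)$ for every $\nu$, with $\tilde{\mathcal D}$ the spatial Fourier transform of $\mathcal D$. Summing the probability over final states and dividing by $t$,
\begin{equation}\label{Gamma}
\Gamma=e^2\int\frac{d\bm k}{(2\pi)^3\,2\omega}\int\frac{d\bm q}{(2\pi)^3}\,\tilde{\mathcal D}(q)\sum_{\bm\varepsilon,f}|M\mathcal T_f|^2 .
\end{equation}

\subsection*{3. The leading order in $1/r_C$}

The function $\tilde{\mathcal D}$ restricts $q$ to values of order $1/r_C$, or $1/R_0$ for the DP model, so we expand $\mathcal T_f$ in $\bm q$. By Eq.~(\ref{Vq}), $g_{mn}=\delta_{mn}+O(q^2)$. Only $n=0$ then survives in the first term of Eq.~(\ref{T}), and only $n=f$ in the second.

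Put $\bm v=\bm p/M$ and $\bm u=\bm q/M$. With $W_f$ as in Eq.~(\ref{W}), the two denominators are $W_f-\bm k\cdot(\bm v+\bm u)$ and $-(W_f-\bm k\cdot\bm v)$. Equation~(\ref{vertex}) therefore gives
\begin{equation}\label{diff}
\mathcal T_f=B_f(\bm v+\bm u)-B_f(\bm v)+O(q^2),\qquad
B_f(\bm v)=\frac{\bm\varepsilon\cdot(\bm j_f+\bm v\rho_f)}{W_f-\bm k\cdot\bm v}.
\end{equation}
This has the form familiar from soft-photon emission \cite{low}, but no expansion in $\omega$ has been made. Since $W_f\ge\omega$, the initial velocity only produces corrections of order $v$, which is about $10^{-6}$ for oxygen in water. Setting $\bm v=0$,
\begin{equation}\label{linear}
M\mathcal T_f=\bm q\cdot\left[\bm\varepsilon\,\frac{\rho_f}{W_f}+\bm k\,\frac{\bm\varepsilon\cdot\bm j_f}{W_f^2}\right]+O(q^2).
\end{equation}
By isotropy and the definition of $S$,
\begin{equation}
\int\frac{d\bm q}{(2\pi)^3}\,\tilde{\mathcal D}(q)\,q_iq_j=S\,\delta_{ij}.
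\end{equation}
The $\bm q$ integral in Eq.~(\ref{Gamma}) is thus $S$ times the squared norm of the bracket in Eq.~(\ref{linear}). The two vectors in that bracket are orthogonal, so the charge and current terms do not interfere. Summing over the two polarizations,
\begin{equation}
\Gamma=\frac{\alpha S}{\pi}\int\omega\,d\omega\int\frac{d\Omega_{\bm k}}{4\pi}\sum_f\left[\frac{2|\rho_f|^2}{W_f^2}+\frac{\omega^2|\bm j_f^\perp|^2}{W_f^4}\right].
\end{equation}
This is Eq.~(\ref{rate}). For a structureless unit charge with negligible recoil, $\mathcal A=1$ and we recover the known rate $\hbar e^2\lambda/(4\pi^2\varepsilon_0m_0^2r_C^2c^3E)$ \cite{fu,donadi}. For a spin-zero ground state, rotational invariance makes $\bm j_0(\bm k)$ parallel to $\bm k$. Hence $\bm j_0^\perp=0$, and the $f=0$ term is $\mathcal A_{\rm el}$ of Eq.~(\ref{elastic}).

\subsection*{4. Size of the neglected terms}

We estimate three corrections for an oxygen nucleus in water, at $\omega=23$--$43$ MeV.

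\noindent A) \emph{Higher orders in $q$.} The quadratic part of $\mathcal T_f$ is even in $\bm q$ and the linear part is odd, so their interference vanishes in Eq.~(\ref{Gamma}). The first correction to the rate is therefore of relative order $1/r_C^2$. From Eq.~(\ref{T}), the ratio of the quadratic to the linear elastic amplitude is of order
\begin{equation}
\frac{Mr_{\rm ch}^2}{r_C}\ \frac{|\bm j_{0n}|}{Z}\ \frac{\omega}{|\omega-E_n|},\qquad Mr_{\rm ch}^2\simeq6\times10^{-13}\ \mathrm m .
\end{equation}
Even on a giant resonance, where $|\bm j_{0n}|/Z\sim0.03$ and the denominator is replaced by a width of order 1 MeV, the last two factors have a product of order one. The square of the ratio is then below $10^{-4}$ for $r_C\ge10^{-10}$ m, and it can only increase the rate. The interference between the linear and cubic terms is smaller still, since it contains one factor of $Mr_{\rm ch}\simeq200$ fewer.

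\noindent B) \emph{Binding to the medium.} Let $H$ now describe the electrons and the ground-state nuclei of the medium, with potential energy $U$ and eigenvalues $\mathcal E_n$. The same Dyson calculation expresses the amplitude as a matrix element of $[X,V_{\bm q}]$, where $X_{mn}=(\bm\varepsilon\cdot\bm J)_{mn}/(\omega+\mathcal E_m-\mathcal E_n)$. Expanding the denominator,
\begin{equation}
X=\frac{\bm\varepsilon\cdot\bm J}{\omega}-\frac{[H,\bm\varepsilon\cdot\bm J]}{\omega^2}+\frac{[H,[H,\bm\varepsilon\cdot\bm J]]}{\omega^3}-\dots
\end{equation}
For one nucleus, $\bm\varepsilon\cdot\bm J=ZF\,e^{-i\bm k\cdot\bm R}\,\bm\varepsilon\cdot\bm P/M$. The first term gives $ZF\,(\bm\varepsilon\cdot\bm q)\,e^{i(\bm q-\bm k)\cdot\bm R}/\omega$, and the terms containing only the kinetic energy reproduce the recoil factor in Eq.~(\ref{diff}). The potential drops out of the second term, because $[U,\bm J]$ depends only on positions and so commutes with $V_{\bm q}$. It first enters through the third term, with relative sizes $|\nabla U|/M\omega$ and $|\nabla\nabla U|/M\omega^2$. Both are below $10^{-9}$, even for the force exerted by a K-shell electron.

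\noindent C) \emph{Interference with other charges.} The interference between emission from the nucleus and from a charge at $\bm x_b$ is proportional to $\langle e^{-i\bm k\cdot(\bm x_b-\bm R)}\rangle$. This average is largest for a K-shell electron. For a hydrogenic orbital of radius $a_K=6.6\times10^{-12}$ m it equals $(1+k^2a_K^2/4)^{-2}<10^{-10}$.

Each oxygen nucleus therefore emits independently, at a rate that obeys Eq.~(\ref{lower}) up to corrections far smaller than the margin allowed in $\epsilon$.

\end{document}
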